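\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bar\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Exact McKean--Vlasov Representations for a class of SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
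\maketitle

\begin{abstract}
Crisan and Xiong approximated the normalised solution of a class of linear SPDEs, which includes the Zakai equation, by the time marginals of a McKean--Vlasov equation. They proved existence assuming that the resulting drift is globally Lipschitz. We prove strong existence and pathwise uniqueness without that assumption and for every initial law. For smooth data we then remove the approximation. In every dimension the normalised solution is the conditional law of a well-posed McKean--Vlasov equation, whose trajectories depend continuously on the driving path. No moment bound or Poincar\'e inequality is needed. In dimension one this equation is the limit of the Crisan--Xiong equation. In every higher dimension their limiting equation can fail to have a solution. We also prove that the feedback particle filter is well posed for smooth data when the initial law satisfies a Poincar\'e inequality.
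\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion and $\vt_0$ a probability measure on $\R^d$. We study the measure-valued solution of
\begin{equation}\label{spde}
\vt_t(\varphi)=\vt_0(\varphi)+\int_0^t\vt_s(\alpha_s\varphi+L_s\varphi)\,ds+\sum_{j=1}^m\int_0^t\vt_s(\beta^j_s\varphi)\,dW^j_s ,
\end{equation}
where $L_t=\frac12a_t:\nabla^2+b_t\cdot\nabla$ and $a=\sigma\sigma^\top$. Write $\Cov_\mu(f,\varphi)=\mu(f\varphi)-\mu(f)\mu(\varphi)$. The normalised measure $\bvt_t=\vt_t/\vt_t(1)$ satisfies
\begin{equation}\label{ks}
d\bvt_t(\varphi)=\big(\bvt_t(L_t\varphi)+\Cov_{\bvt_t}(\alpha_t,\varphi)\big)dt+\sum_j\Cov_{\bvt_t}(\beta_t^j,\varphi)\big(dW^j_t-\bvt_t(\beta^j_t)dt\big).
\end{equation}
For $\alpha=0$ these are the Zakai and Kushner--Stratonovich equations of nonlinear filtering. Put $\gamma=\alpha-\frac12|\beta|^2$, and let $\xi$ be a diffusion with generator $L$ and initial law $\vt_0$, independent of $W$. Then
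\begin{equation}\label{fk}
\vt_t(\varphi)=E[\varphi(\xi_t)A_t\mid W],\qquad A_t=\exp\Big(\int_0^t\gamma_s(\xi_s)\,ds+\int_0^t\beta_s(\xi_s)\cdot dW_s\Big).
\end{equation}
This represents $\vt$ by weighted particles (see \cite{kx}), but the weights degenerate as time grows.

Crisan and Xiong \cite{cx} replaced the weights by a drift. Call a vector field $G_\mu f$ a \emph{gain} for the probability measure $\mu$ and the function $f$ if
\begin{equation}\label{gain}
\mu(G_\mu f\cdot\nabla\varphi)=\Cov_\mu(f,\varphi),\qquad\varphi\in C_c^\infty(\R^d).
\end{equation}
Let $W^\delta$ be the piecewise linear interpolation, with mesh $\delta$, of a fixed path of $W$, and put $c=\gamma+\beta\cdot\dot W^\delta$. They considered
\begin{equation}\label{approx}
dX_t=(b_t+G_{\nu_t}c_t)(X_t)\,dt+\sigma_t(X_t)\,dB_t,\qquad\nu_t=\Law(X_t),
\end{equation}
with a gain built from the Newtonian kernel. Its marginals tend to $\bvt_t$ as $\delta\to0$, by the robust representation of \cite{c,cc}. Their existence theorem requires a positive initial density with a second moment. It also requires a condition, called \textbf{ES}, that the drift evaluated along the marginals be globally Lipschitz. For $d\ge2$ this condition fails outside degenerate cases (Remark \ref{es}).

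An exact representation calls for $\delta=0$, that is, for the equation
\begin{equation}\label{strat}
dX_t=(b_t+G_{\rho_t}\gamma_t)(X_t)\,dt+\sigma_t(X_t)\,dB_t+\sum_jG_{\rho_t}\beta^j_t(X_t)\circ dW^j_t,
\end{equation}
where $\rho_t=\Law(X_t\mid W)$. The feedback particle filter of Yang, Mehta and Meyn \cite{ymm} is a closely related equation whose gain is a gradient; see the survey \cite{tm}. Its consistency and bounds on its gain are proved in \cite{ylmm} under hypotheses on the conditional density itself. The case of a static signal is treated in \cite{lmmr}. Closest to the present work, Pathiraja, Reich and Stannat \cite{prs} derived the It\^o form of \eqref{strat} and gave conditions under which the Poisson equation for the gradient gain is solvable. They left the existence of the processes open. Well-posedness and rough path robustness are known for the ensemble Kalman approximation \cite{cnnr}, which is in general not exact outside linear Gaussian models.

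We proceed in two steps. First we show that \eqref{approx} has a pathwise unique strong solution, with no condition \textbf{ES} and no assumption on $\vt_0$ (Theorems \ref{unique} and \ref{exA}). Here $b$, $\alpha$ and $\beta$ need only be bounded and measurable.

The second step is to take $\delta=0$. For this we assume smooth bounded coefficients and a smooth positive initial density. The outcome depends on the gain.
\begin{itemize}
\item With a triangular gain, \eqref{strat} is well posed for all $d$ and $m$, and $\rho=\bvt$ (Theorem \ref{exT}). The solution is continuous in $W$ for the uniform norm, with no rough path lift (Theorem \ref{robust}). For $d=1$ this gain is the one in \cite{cx}, so the trajectories constructed there converge as $\delta\to0$.
\item The feedback particle filter is well posed if the \emph{initial} law satisfies a Poincar\'e inequality (Theorem \ref{exF}).
\item With the gain of \cite{cx}, there are examples in every dimension $d\ge2$ in which \eqref{strat} has no solution on any time interval (Theorem \ref{non}).
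\end{itemize}
The smoothness assumption in the second step is the one hypothesis that we have not been able to remove.

The freedom in the choice of gain is discussed in \cite{as,prs}. Our triangular gain is the infinitesimal form of the Knothe--Rosenblatt map \cite{ro}, which is used for discrete-time filtering in \cite{sbm}. Removing $W$ by a change of variables follows the idea of Doss and Sussmann \cite{do,su}. Solving the PDE first and then lifting it by a superposition principle \cite{fi,lsz} follows the approach of \cite{br}.

\section{The robust form of $\bvt_t$}

We fix an arbitrary horizon $T<\infty$. We write $\|\cdot\|$ for the supremum norm, $B(z,r)$ for a closed ball, $B(r)=B(0,r)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A measure and its density share a symbol. Constants $C$ may change from line to line. The following condition is always in force.

\medskip\noindent
\textbf{EU:} The coefficients $\alpha,\beta,b,\sigma$ are bounded and Borel. The $d\times d$ matrix $\sigma$ is Lipschitz in $x$, uniformly in $t$, and $a$ is uniformly elliptic.
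\medskip

With $\sigma=a^{1/2}$, this is weaker than the condition of the same name in \cite{cx}. For any bounded Borel function $c$ put
\[
\mu_t(\varphi)=E\big[\varphi(\xi_t)e^{\int_0^tc_s(\xi_s)ds}\big]\big/E\big[e^{\int_0^tc_s(\xi_s)ds}\big].
\]

\begin{proposition}\label{pde}
The flow $\mu$ is the only weakly continuous flow of probability measures such that
\begin{equation}\label{pdeq}
\mu_t(\varphi)=\vt_0(\varphi)+\int_0^t\big(\mu_s(L_s\varphi)+\Cov_{\mu_s}(c_s,\varphi)\big)ds,\qquad\varphi\in C_c^\infty .
\end{equation}
For $0<t\le T$ it has a density satisfying
\begin{equation}\label{gauss}
C^{-1}\int e^{-C|x-z|^2/t}\,\vt_0(dz)\le t^{d/2}\mu_t(x)\le C\int e^{-|x-z|^2/(Ct)}\,\vt_0(dz).
\end{equation}
\end{proposition}

\begin{proof}
It\^o's formula gives \eqref{pdeq}. The bounds \eqref{gauss} hold for $c=0$ by \cite[Theorem 1.2(i)]{mpz}, and hence for bounded $c$.

If $\nu$ solves \eqref{pdeq}, then $\theta_t=\nu_t\exp\int_0^t\nu_s(c_s)ds$ solves $\partial_t\theta=L^*\theta+c\theta$. Let $u$ solve $\partial_su+\frac12a:\nabla^2u=0$ with $u_t=\varphi\in C_c^\infty$. It has bounded continuous spatial derivatives up to order two \cite{kp}. Also $\|u_s\|\le\|\varphi\|$, and $\|\nabla u_s\|\le C(t-s)^{-1/2}\|\varphi\|$ by \cite[Theorem 1.2(ii)]{mpz}. Testing against $u$ gives
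\[
\theta_t(\varphi)=\vt_0(u_0)+\int_0^t\theta_s(b_s\cdot\nabla u_s+c_su_s)\,ds .
\]
The total variation distance between two such solutions therefore satisfies $\Delta_t\le C\int_0^t(t-s)^{-1/2}\Delta_s\,ds$, and so it vanishes.
\end{proof}

The exact representations use the following condition.

\medskip\noindent
\textbf{SM:} The coefficients $\alpha,\beta,b,\sigma$ belong to $C_b^\infty([0,T]\times\R^d)$. The measure $\vt_0$ has a strictly positive smooth density, all of whose derivatives are integrable.
\medskip

This allows arbitrarily heavy tails and infinitely many modes. Let $\cE$ be the Fr\'echet space of smooth functions $g$ such that
\[
\|g\|_N=\sum_{z\in\mathbb Z^d}\|g\|_{C^N(z+[0,1]^d)}<\infty\quad\text{for all }N,
\]
and let $\cE_+$ be the set of its strictly positive elements. By Sobolev embedding on unit cubes, the assumption on $\vt_0$ says that $\vt_0\in\cE_+$.

For a continuous path $y$ in $\R^m$ with $y_0=0$, Clark's robust equation \cite{c} is
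\begin{equation}\label{rob}
\partial_tq=e^{-y_t\cdot\beta_t}L_t^*(e^{y_t\cdot\beta_t}q)+(\gamma_t-y_t\cdot\partial_t\beta_t)q,\qquad q_0=\vt_0 .
\end{equation}

\begin{proposition}\label{reg}
Under \textbf{SM}, equation \eqref{rob} has a unique bounded solution $q^y$. It is strictly positive and belongs to $C^1([0,T];\cE)$. Moreover:
\begin{enumerate}
\item[i.] $\sup_t\|q^y_t-q_t^{y'}\|_N\le C_N\|y-y'\|$ for $y,y'$ in any bounded set.
\item[ii.] For each $y$ and $\eps>0$, we have $|\nabla\log q^y_t(x)|\le C\langle x\rangle$ on $[\eps,T]\times\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation has the form $\cP q=\tilde cq$, where $\cP=\partial_t-\frac12a:\nabla^2-\tilde b\cdot\nabla$, and $\tilde b,\tilde c$ are polynomials in $y_t$ with coefficients in $C_b^\infty$. By the Feynman--Kac formula and differentiation of the stochastic flow, such an equation has a unique bounded solution. Its evolution operators preserve strict positivity and are bounded on each $C_b^N$.

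Conjugation by $e^{\langle x-z\rangle}$ gives an equation of the same form, with bounds independent of $z$. Hence a solution whose initial value $g$ is supported in $z+[-1,1]^d$ has $\|\cdot\|_N$-norm at most $C\|g\|_{C_b^N}$. By a partition of unity, the evolution operators are bounded for $\|\cdot\|_N$. The equation now gives $q\in C^1([0,T];\cE)$, and Duhamel's formula gives (i).

For (ii) we use Hamilton's argument \cite{ha}. For $0<\eta\le1$ put
\[
u=q+\eta,\quad M=e(1+\|q\|),\quad Q=a(\nabla u,\nabla u)/u,\quad U=u\log(M/u)\ge u .
\]
We have $|\cP u|\le Cu$ and $|\nabla\cP u|\le C(u+|\nabla u|)$. Apply Bochner's formula in the metric $a_t^{-1}$, whose curvature and time derivative are bounded. It gives
\[
\cP Q\le-u^{-1}\big|\mathrm{Hess}\,u-u^{-1}du\otimes du\big|^2+C(Q+u)\le C(Q+U).
\]
A direct computation gives $\cP U\ge\frac12Q-CU$. Thus $\cP(te^{-Ct}Q-2e^{C't}U)\le0$ for a large $C'$ independent of $\eta$. The function in brackets is bounded and initially negative, so it stays nonpositive. Letting $\eta\to0$ yields $t|\nabla\log q|^2\le C\log(M/q)$. Finally, the Gaussian lower bound of \cite{mpz} gives $q_t(x)\ge C^{-1}e^{-C|x|^2}$ for $t\ge\eps$.
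\end{proof}

Put $\Theta^y_t=e^{y_t\cdot\beta_t}q^y_t$, and let $\bar\Theta^y_t$ be its normalisation. It\^o's formula gives $\vt=\Theta^W$ and $\bvt=\bar\Theta^W$. Conversely, let $\rho$ be a continuous adapted $\cE$-valued process of probability densities solving \eqref{ks}. Multiplying it by
\begin{equation}\label{mass}
\exp\Big(\int_0^t\big(\rho_s(\alpha_s)-\tfrac12|\rho_s(\beta_s)|^2\big)ds+\int_0^t\rho_s(\beta_s)\cdot dW_s\Big)
\end{equation}
gives a solution of \eqref{spde}. A further factor $e^{-W_t\cdot\beta_t}$ gives a bounded solution of \eqref{rob}. Hence $\rho=\bvt$.

\section{The non-linear processes}

We use three gains. The first is that of \cite{cx}. Let $\kappa(x)=x/(\omega_d|x|^d)$, where $\omega_d$ is the area of the unit sphere and $\omega_1=2$. Set
\[
\Lambda_\mu f(x)=\int\kappa(z-x)\,(f(z)-\mu(f))\,\mu(dz).
\]
If $\mu$ has a strictly positive density, the \emph{Newtonian gain} is $G_\mu f(x)=\Lambda_\mu f(x)/\mu(x)$.

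\begin{proposition}\label{flux}
For every probability measure $\mu$ and bounded Borel $f$,
\begin{equation}\label{fluxb}
\frac1R\int_{B(R)}|\Lambda_\mu f|\,dx\le2\|f\|,\qquad\lim_{R\to\infty}\frac1R\int_{B(R)}|\Lambda_\mu f|\,dx=0 .
\end{equation}
The Newtonian gain satisfies \eqref{gain}.
\end{proposition}

\begin{proof}
The first bound follows from $\int_{B(R)}|\kappa(z-x)|dx\le\int_{B(R)}|\kappa|=R$. Since $f-\mu(f)$ has mean zero, we may subtract $\kappa(-x)$ from the kernel. By scaling,
\[
\frac1R\int_{B(R)}|\Lambda_\mu f|\le2\|f\|\int w(z/R)\,\mu(dz),\qquad w(z)=\int_{B(1)}|\kappa(z-x)-\kappa(-x)|\,dx .
\]
The function $w$ is bounded and continuous with $w(0)=0$, which gives the limit. Identity \eqref{gain} follows from $\dv\kappa=\delta_0$ and Fubini's theorem.
\end{proof}

\begin{remark}\label{es}
Under the hypotheses of \cite{cx}, condition \textbf{ES} gives $|\Lambda_{\mu_t}c_t|\le C\langle x\rangle\mu_t(x)$. So $\Lambda_{\mu_t}c_t$ is integrable and has a continuous Fourier transform. Near $k=0$ that transform equals $k(k\cdot p)/|k|^2+o(1)$, where $p=\Cov_{\mu_t}(x,c_t)$. For $d\ge2$, therefore, \textbf{ES} can hold only if $\Cov_{\mu_t}(x,c_t)=0$ at all times.
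\end{remark}

For the second gain, define for $g\in\cE$ and $1\le k\le d$
\[
S_k^-g(x)=\int_{-\infty}^{x_k}\int_{\R^{d-k}}g(x_1,\dots,x_{k-1},z,z')\,dz'\,dz .
\]
Define $S_k^+g$ in the same way with $\int_{x_k}^\infty$. These operators commute with all partial derivatives, and $\|S^\pm_kg\|_{C_b^N}\le C\|g\|_N$. For $\rho\in\cE_+$ put
\[
\Phi^k_\rho=\log\frac{S_k^-\rho}{S_k^+\rho},\qquad H^k_\rho g=\frac{S_k^-g}{S_k^-\rho}-\frac{S_k^+g}{S_k^+\rho}.
\]
Thus $H_\rho g$ is the derivative of $\rho\mapsto\Phi_\rho$ in the direction $g$. The map $\Phi_\rho$ is unchanged when $\rho$ is multiplied by a constant.

Let $\ell(v)=1/(1+e^{-v})$. For a probability density $\rho$, the function $\ell(\Phi^k_\rho)$ is the conditional distribution function of $x_k$ given $x_1,\dots,x_{k-1}$. So $\Phi_\rho$ is a smooth triangular diffeomorphism of $\R^d$, and it carries $\rho$ to the product logistic law $\lambda(dv)=\prod_k\ell'(v_k)dv_k$. The \emph{triangular gain} is
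\[
G_\rho f=-(\nabla\Phi_\rho)^{-1}H_\rho(f\rho),\qquad f\in C_b^\infty .
\]

\begin{proposition}\label{tri}
Let $\rho\in\cE_+$ be a probability density. For $g\in\cE$ and $\psi\in C_c^\infty$,
\begin{equation}\label{triid}
\int\nabla\psi(\Phi_\rho)\cdot H_\rho g\;\rho\,dx+\int\psi(\Phi_\rho)\,g\,dx=\lambda(\psi)\int g\,dx .
\end{equation}
The triangular gain satisfies \eqref{gain}. For $d=1$ it equals the Newtonian gain.
\end{proposition}

\begin{proof}
For $g\in C_c^\infty$ and small $\eps$, we have $\int\psi(\Phi_{\rho+\eps g})(\rho+\eps g)=\lambda(\psi)\int(\rho+\eps g)$. Differentiating at $\eps=0$ gives \eqref{triid}, which extends to $\cE$ by density. Taking $g=f\rho$ and $\psi=\varphi\circ\Phi_\rho^{-1}$ gives \eqref{gain}. For $d=1$ both gains equal $\rho(x)^{-1}\int_x^\infty(f-\rho(f))\rho\,dz$.
\end{proof}

For the third gain, suppose that \eqref{gain} has a solution in $L^2(\rho)$. Its projection on the closure of $\{\nabla\varphi:\varphi\in C_c^\infty\}$ is the solution of least norm. We call it the \emph{gradient gain}. It has the form $\nabla\phi$, where $\phi$ is smooth and
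\begin{equation}\label{poisson}
\Delta\phi+\nabla\log\rho\cdot\nabla\phi=\rho(f)-f .
\end{equation}

\begin{lemma}\label{local}
Let $\rho$ range over a compact set of probability densities in $\cE_+$, and $f$ over a bounded subset of $C_b^\infty$. Then each of the three gains, the last one whenever it exists, is bounded in $C^N(B(R))$ for all $N$ and $R$.
\end{lemma}

\begin{proof}
For the first two gains this follows from their formulae. For the third, normalise $\phi$ to have Lebesgue median zero on $B(3R)$. By cutting off, \eqref{gain} extends to the bounded test function $\int_0^\phi(1+|s|)^{-3/2}ds$. Hence
\[
\int(1+|\phi|)^{-3/2}|\nabla\phi|^2\rho\,dx\le C\|f\| .
\]
The Poincar\'e inequality on $B(3R)$, applied to $\mathrm{sgn}(\phi)((1+|\phi|)^{1/4}-1)$, now bounds $\int_{B(3R)}|\phi|^{1/2}$. The local maximum principle for \eqref{poisson} holds with any positive exponent \cite[Theorem 9.20]{gt}, so it bounds $\phi$ on $B(2R)$. Interior Schauder estimates finish the proof.
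\end{proof}

We can now give \eqref{strat} a precise meaning. Write $K^j=G_\rho\beta^j$. The noise $dW^j$ moves $\rho$ along the curve of probability densities $\rho^\eps\propto e^{\eps\beta^j}\rho$. The Stratonovich correction is therefore $\frac12\sum_j((K^j\cdot\nabla)K^j+\dot K^j)$, where $\dot K^j=\partial_\eps G_{\rho^\eps}\beta^j|_{\eps=0}$. As in \cite{prs}, this leads to the It\^o equation
\begin{equation}\label{exact}
\begin{split}
dX_t={}&\Big(b+G_{\rho_t}\alpha+\frac12\sum_j\big((K^j\cdot\nabla)K^j+J^j\big)\Big)dt+\sigma\,dB_t\\
&+\sum_jK^j\Big(dW^j_t-\frac{\beta^j+\rho_t(\beta^j)}2\,dt\Big),\qquad\rho_t=\Law(X_t\mid W).
\end{split}
\end{equation}
The coefficients are evaluated at $(t,X_t)$, and for the Newtonian and triangular gains
\[
J^j=\dot K^j+(\beta^j+\rho(\beta^j))K^j-G_\rho((\beta^j)^2).
\]
For the Newtonian gain, differentiating the formula shows that $J^j=0$. For the gradient gain we \emph{define} $J^j=0$. Then \eqref{exact} with $\alpha=0$ is the feedback particle filter. In all three cases
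\begin{equation}\label{J}
\rho(J^j\cdot\nabla\varphi)=0,\qquad\varphi\in C_c^\infty .
\end{equation}
For the triangular gain this follows by differentiating \eqref{gain} along $\rho^\eps$, which gives
\[
\rho\big((\dot K^j+(\beta^j-\rho(\beta^j))K^j)\cdot\nabla\varphi\big)=\Cov_\rho((\beta^j)^2,\varphi)-2\rho(\beta^j)\Cov_\rho(\beta^j,\varphi).
\]

Solutions are continuous adapted processes with $X_0\sim\vt_0$, on a filtered space where $(B,W)$ is a $(d+m)$-dimensional Brownian motion. For \eqref{approx} we ask only that the equation make sense: $\nu_t$ has a strictly positive density for $t>0$, and the drift is almost surely integrable in time. For \eqref{exact} we ask that $\rho$ be a continuous $\cE_+$-valued process, which is the analogue of a good process in \cite{cx}. The gradient gain must exist for almost every $(t,\omega)$, and is set to zero elsewhere. A solution is \emph{strong} if it is adapted to the filtration of $X_0$ and the driving Brownian motions.

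\begin{proposition}\label{marg}
i. Every solution of \eqref{approx} with the Newtonian gain has $\nu=\mu$.

\noindent ii. Under \textbf{SM}, every solution of \eqref{exact}, with any of the three gains, has $\rho=\bvt$.
\end{proposition}

\begin{proof}
i. Apply It\^o's formula to $\varphi\in C_c^\infty$ and take expectations, as \eqref{fluxb} permits. By \eqref{gain}, $\nu$ solves \eqref{pdeq}, and Proposition \ref{pde} applies.

ii. Apply It\^o's formula and condition on $W$. By Lemma \ref{local}, stopping times of $W$ make all the integrands bounded. Using \eqref{gain} twice, first with the test function $K^j\cdot\nabla\varphi$, we get
\[
\rho\big(K^j\cdot\nabla(K^j\cdot\nabla\varphi)-(\beta^j+\rho(\beta^j))K^j\cdot\nabla\varphi\big)=-2\rho(\beta^j)\Cov_\rho(\beta^j,\varphi).
\]
Together with \eqref{J}, this shows that the conditional Fokker--Planck equation of \eqref{exact} is precisely \eqref{ks}. We saw in Section 2 that this forces $\rho=\bvt$.
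\end{proof}

\section{Uniqueness of the solutions}

We use the following result of Zhang \cite[Theorems 1.1 and 1.3]{zh}. Let $\sigma$ be as in \textbf{EU}, and let the drift be in $L^p_{\rm loc}([s,T]\times\R^d)$ for some $p>d+2$. Then the SDE started at time $s$ has a strong solution up to explosion. Two processes with the same initial value and Brownian motion that solve it up to a stopping time agree up to that time.

\begin{theorem}\label{unique}
i. Under \textbf{EU}, for every $\vt_0$ and every bounded Borel $c$, pathwise uniqueness holds for \eqref{approx} with the Newtonian gain.

\noindent ii. Under \textbf{SM}, pathwise uniqueness holds for \eqref{exact} with each of the three gains.
\end{theorem}

\begin{proof}
In (ii), two solutions have the same conditional law by Proposition \ref{marg}. They therefore solve the same SDE, whose coefficients are locally Lipschitz by Lemma \ref{local}.

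In (i), two solutions $X,X'$ both have marginals $\mu_t$ and drift $b+u$, where $u_t=G_{\mu_t}c_t$. By \eqref{gauss}, $u$ is locally bounded on $(0,T]\times\R^d$. So it suffices to show that $X=X'$ on some random interval $[0,\tau)$ with $\tau>0$. The drift can be very singular at $t=0$. We show that it is mild in the region that the trajectories visit.

\emph{Step 1: for $\vt_0$-almost every $z$ there is $N(z)<\infty$ such that}
\begin{equation}\label{ub}
|u_t(x)|\le N(z)\,e^{C|x-z|^2/t},\qquad0<t\le T,\ x\in\R^d .
\end{equation}
Put $r=\sqrt t$. By \eqref{gauss},
\begin{align*}
\mu_t(x)&\ge C^{-1}r^{-d}\vt_0(B(z,r))\,e^{-C|x-z|^2/t},\\
|\Lambda_{\mu_t}c_t(x)|&\le C\int(r+|x-w|)^{1-d}\,\vt_0(dw).
\end{align*}
For $x'\in B(z,r)$ we have $|x'-w|\le(1+|x-z|/r)(r+|x-w|)$. Let $\eta$ be the locally finite measure with density $\int|x'-w|^{1-d}\vt_0(dw)$. Averaging over $x'\in B(z,r)$ gives
\[
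|\Lambda_{\mu_t}c_t(x)|\le C(1+|x-z|/r)^{d-1}r^{-d}\eta(B(z,r)).
\]
By the differentiation theorem for Radon measures \cite[Theorem 2.12]{ma}, the ratio $\eta(B(z,r))/\vt_0(B(z,r))$ has a finite limit as $r\to0$ for $\vt_0$-almost every $z$. This proves \eqref{ub}.

\emph{Step 2: the trajectories start in the region}
\[
\mathcal R_z=\big\{(t,x):0<t\le T\wedge\tfrac12,\ |x-z|^2\le t\sqrt{\log(1/t)}\big\},\qquad z=X_0 .
\]
By \eqref{fluxb}, $E\int_0^Tt^{-1/2}|u_t(X_t)|1_{\{|X_t|\le R\}}dt<\infty$ for every $R$. Since the paths are bounded, $\int_0^Tt^{-1/2}|u_t(X_t)|dt<\infty$ almost surely. Hence $\int_0^t|u_s(X_s)|ds=o(\sqrt t)$ as $t\to0$. The martingale part of $X$ is $O(\sqrt{t\log\log(1/t)})$ by the law of the iterated logarithm. So, almost surely, $(t,X_t)\in\mathcal R_{X_0}$ for all small $t>0$. The same holds for $X'$.

\emph{Step 3.} Condition on $X_0=z$, where $z$ satisfies \eqref{ub}. Let $\tau>0$ be the infimum of the positive times at which either trajectory is outside $\mathcal R_z$. Before $\tau$, both processes solve the SDE with drift $b+u1_{\mathcal R_z}$. This drift is bounded by $\|b\|+N(z)e^{C\sqrt{\log(1/t)}}$ near $t=0$, so it lies in every $L^p_{\rm loc}$ with $p<\infty$. Zhang's theorem gives $X=X'$ on $[0,\tau)$.
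\end{proof}

\section{Existence of the solutions}

In each case we freeze the measure in the coefficients and prove that the resulting SDE does not explode. Consider, on $[s,T]$, an equation
\begin{equation}\label{gen}
dZ_t=\fb_t(Z_t)\,dt+\fs_t(Z_t)\,dB_t+\fk_t(Z_t)\,dW_t
\end{equation}
with coefficients progressively measurable in the filtration of $W$. Put $\fa=\fs\fs^\top+\fk\fk^\top$ and $\cA=\frac12\fa:\nabla^2+\fb\cdot\nabla$. Let $\nu$ be a continuous process of probability measures, adapted to $W$, with $\nu_s$ deterministic and
\begin{equation}\label{fp}
d\nu_t(\varphi)=\nu_t(\cA_t\varphi)\,dt+\nu_t(\nabla\varphi^\top\fk_t)\,dW_t,\qquad\varphi\in C_c^\infty .
\end{equation}
If the coefficients are bounded, the superposition principle \cite[Theorem 1.3]{lsz} provides a solution of \eqref{gen}, on an extended probability space, with $\Law(Z_t\mid W)=\nu_t$. (Dummy coordinates make the dimensions agree.) We need a local version.

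\begin{lemma}\label{cons}
Suppose that the coefficients are almost surely locally bounded. Suppose that \eqref{gen} has a strong solution up to an explosion time $\zeta$, and that pathwise uniqueness holds up to any stopping time. Assume that there are $\chi_n\in C_c^\infty$, converging pointwise to $1$, such that for every $r\in(s,T)$
\begin{equation}\label{crit}
\int_r^T\nu_t\big(|\cA_t\chi_n|+\fa_t(\nabla\chi_n,\nabla\chi_n)\big)dt\longrightarrow0\quad\text{almost surely}.
\end{equation}
If $Z_s\sim\nu_s$ is independent of $(B,W)$, then $Z$ does not explode and $\Law(Z_t\mid W)=\nu_t$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{dom}
P(Z_t\in\cdot\,,\ t<\zeta\mid W)\le\nu_t .
\end{equation}
Fix $R$. Let $\tau$ be a stopping time of $W$ before which the coefficients are bounded on $B(R+1)$ by a fixed constant. Take a smooth $\chi\ge0$ that equals $1$ on $B(R)$ and is positive exactly on $\{|x|<R+1\}$. The map $\Psi(x)=\chi(x)(x,1)\in\R^{d+1}$ is injective on that open ball, with inverse $\pi(w)=(w_1,\dots,w_d)/w_{d+1}$. Outside that ball, $\Psi$ and all its derivatives vanish.

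The image of $\nu_{t\wedge\tau}$ under $\Psi$ therefore solves an equation of the form \eqref{fp} with bounded coefficients. On the image of the open ball these are $(\cA\Psi)\circ\pi$, $(\nabla\Psi\,\fs)\circ\pi$ and $(\nabla\Psi\,\fk)\circ\pi$. They are zero elsewhere and after $\tau$. Let $\hat Z$ be the process given by the superposition principle. It stays in the compact range of $\Psi$. By It\^o's formula, $\pi(\hat Z)$ solves \eqref{gen} until it leaves $\{|x|<R\}$ or time $\tau$ is reached. By uniqueness, on $\{t<\tau\}$,
\[
P\Big(Z_t\in A,\ \sup_{[s,t]}|Z|<R\;\Big|\;W\Big)\le P(\hat Z_t\in\Psi(A)\mid W)=\nu_t(A),\qquad A\subset B(R).
\]
Removing $\tau$ and letting $R\to\infty$ gives \eqref{dom}.

Now apply It\^o's formula to $\chi_n(Z_t)1_{\{t<\zeta\}}$ on $[r,T]$. By \eqref{crit} and \eqref{dom}, its drift and its quadratic variation tend to zero in probability. Hence $1_{\{T<\zeta\}}=1_{\{r<\zeta\}}$ almost surely. Since $\zeta>s$, letting $r\downarrow s$ gives $\zeta>T$. Both sides of \eqref{dom} then have mass one, so they are equal.
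\end{proof}

By \emph{standard cutoffs} we mean $\chi_n(x)=\chi(x/n)$, where $\chi$ is smooth, equals $1$ on $B(1)$ and is supported in $B(2)$.

\begin{theorem}\label{exA}
Under \textbf{EU}, for every probability measure $\vt_0$ and every bounded Borel $c$, equation \eqref{approx} with the Newtonian gain has a pathwise unique strong solution. Its marginals are $\mu_t$.
\end{theorem}

\begin{proof}
Let $u_t=G_{\mu_t}c_t$ and $\cA=L+u\cdot\nabla$. By \eqref{gain} and \eqref{pdeq}, $\mu$ solves \eqref{fp} with $\fk=0$. For standard cutoffs,
\[
\mu_t\big(|\cA_t\chi_n|+a_t(\nabla\chi_n,\nabla\chi_n)\big)\le\frac Cn+\frac Cn\int_{B(2n)}|\Lambda_{\mu_t}c_t|\,dx ,
\]
which tends to zero boundedly by \eqref{fluxb}. For each $s>0$, Lemma \ref{cons} gives a solution on $[s,T]$ with marginals $\mu_t$. The laws of these solutions are consistent, so they define a continuous process $(X_t)_{0<t\le T}$.

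For $\varphi\in C_c^\infty$, \eqref{fluxb} gives $E\int_0^T|\cA_t\varphi(X_t)|dt<\infty$. Thus $\varphi(X_t)-\int_0^t\cA_s\varphi(X_s)ds$ is a martingale on $(0,T]$, and $\varphi(X_t)$ converges almost surely as $t\downarrow0$. Using countably many $\varphi$, we see that $X_t$ converges in the one-point compactification of $\R^d$. The limit $X_0$ has law $\vt_0$, so it is finite. Also $\int_0^T|u_t(X_t)|dt<\infty$, as in Step 2 above. Thus $X$ solves the martingale problem on $[0,T]$, and is a weak solution of \eqref{approx}.

Finally, couple two copies of $X$ conditionally independently given $(X_0,B)$, as in the Yamada--Watanabe argument. They coincide by Theorem \ref{unique}, so the solution is strong.
\end{proof}

We come to the exact representation.

\begin{theorem}\label{exT}
Under \textbf{SM}, for all $d$ and $m$, equation \eqref{exact} with the triangular gain has a pathwise unique strong solution, and $\Law(X_t\mid W)=\bvt_t$. For $d=1$ the same holds with the Newtonian gain.
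\end{theorem}

\begin{proof}
\emph{Step 1: an equation without $dW$.} Fix a continuous path $y$ with $y_0=0$. Put $\rho_t=\bar\Theta^y_t$ and $\Phi_t=\Phi_{\rho_t}$. Consider
\begin{equation}\label{V}
dV_t=\fb_t(V_t)\,dt+\fs_t(V_t)\,dB_t,\qquad V_0=\Phi_0(X_0),
\end{equation}
where
\[
\fb_t\circ\Phi_t=L_t\Phi_t+H_{\rho_t}(L_t^*\rho_t),\qquad\fs_t\circ\Phi_t=\nabla\Phi_t\,\sigma_t .
\]
These coefficients are locally Lipschitz, uniformly in $t$. Since $\int L^*\rho=0$, identity \eqref{triid} gives, for $\psi\in C_c^\infty$,
\[
\lambda(\cA\psi)=\int L(\psi\circ\Phi)\,\rho+\int\nabla\psi(\Phi)\cdot H_\rho(L^*\rho)\,\rho=0 .
\]
So the constant flow $\lambda$ solves \eqref{fp}.

\emph{Step 2: non-explosion.} Put $g=\rho+|\nabla^2\rho|+|\nabla\rho|^2/\rho$, and let $M(x)$ be the supremum of $\rho+|\nabla^2\rho|$ on $B(x,1)$. Positivity and Taylor's formula give $0\le\rho-h|\nabla\rho|+h^2M/2$ for $0\le h\le1$. The choice $h=\sqrt{\rho/M}$ yields Glaeser's inequality $|\nabla\rho|^2/\rho\le\frac94M$. Hence $\int g\le C\|\rho\|_2$, which is bounded in $t$.

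Let $S$ be one of the operators $S_k^\pm$. It is positive and commutes with derivatives. So the Cauchy--Schwarz inequality gives
\[
|\nabla\log S\rho|^2\le\frac{S(|\nabla\rho|^2/\rho)}{S\rho},\qquad|\nabla^2\log S\rho|\le\frac{Sg}{S\rho}.
\]
Since also $|L^*\rho|\le Cg$, it follows that
\begin{equation}\label{coef}
(|\fb^k|+\fa^{kk})\circ\Phi\le C\Big(\frac{S_k^-g}{S_k^-\rho}+\frac{S_k^+g}{S_k^+\rho}\Big).
\end{equation}
We integrate this against $\rho$ over $\{\Phi^k\in I\}$, for a Borel set $I\subset\R$. The right-hand side depends only on $x_1,\dots,x_k$, and the marginal density of these variables is $\partial_kS_k^-\rho=-\partial_kS_k^+\rho$. For fixed $x_1,\dots,x_{k-1}$, substitute $v=\Phi^k$ for $x_k$. Then $d\log S_k^-\rho=\ell(-v)dv$ and $-d\log S_k^+\rho=\ell(v)dv$. By Fubini's theorem,
\begin{equation}\label{slab}
\int_{\{v_k\in I\}}(|\fb^k|+\fa^{kk})\,d\lambda\le C\int_I\Big(\ell(-v)\int_{\{\Phi^k\le v\}}g\,dx+\ell(v)\int_{\{\Phi^k\ge v\}}g\,dx\Big)dv .
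\end{equation}
The expression in brackets is at most $\int g$, and it tends to zero as $v\to\pm\infty$.

Take $\chi_n(v)=\prod_k\chi(|v_k|-n)$, where $\chi$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Since $|\fa^{kl}|\le\fa^{kk}+\fa^{ll}$,
\[
|\cA\chi_n|+\fa(\nabla\chi_n,\nabla\chi_n)\le C\sum_k1_{\{n\le|v_k|\le n+1\}}(|\fb^k|+\fa^{kk}).
\]
So \eqref{crit} follows from \eqref{slab} by dominated convergence. By Lemma \ref{cons}, equation \eqref{V} has a solution $V^y$ on $[0,T]$, and $V^y_t\sim\lambda$. Therefore
\begin{equation}\label{Xy}
X^y_t=\Phi_t^{-1}(V^y_t)
\end{equation}
is a continuous process with marginals $\bar\Theta^y_t$.

\emph{Step 3: return to \eqref{exact}.} Let $X$ be the maximal solution of \eqref{exact} with $\rho$ frozen at $\bvt$. For $w\in\R^m$, let $F(t,w,\cdot)$ and $K^j(t,w,\cdot)$ denote $\Phi_\rho$ and $G_\rho\beta^j_t$ for the density $\rho\propto e^{w\cdot\beta_t}q^W_t$. These fields are adapted, $C^1$ in $t$ and smooth in $(w,x)$. At $w=W_t$ we have $\partial_{w_j}K^j=\dot K^j$. Put $D_j=\partial_{w_j}+K^j\cdot\nabla$. It\^o's formula reads
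\[
dF(t,W_t,X_t)=\Big(\partial_t+L+G_{\bvt_t}\gamma\cdot\nabla+\frac12\sum_jD_j^2\Big)F\,dt+\sum_jD_jF\,dW^j_t+\nabla F\,\sigma\,dB_t .
\]
By the definition of the gain, $\partial_{w_j}F=H_\rho(\beta^j\rho)=-\nabla F\,K^j$. So $D_jF$ vanishes identically. At $w=W_t$, equation \eqref{rob} gives $\partial_tF=H_\rho(L^*\rho+\gamma\rho)$, and the second term cancels $\nabla F\,G_\rho\gamma$. Thus $F(t,W_t,X_t)$ solves \eqref{V} with $y=W$.

Since $(X_0,B)$ is independent of $W$, we may condition on $W$ and conclude that $X=X^W$ up to explosion. By Step 2 there is no explosion and $\Law(X_t\mid W)=\bvt_t$. Hence $X$ solves \eqref{exact}. Uniqueness is Theorem \ref{unique}, and the case $d=1$ follows from Proposition \ref{tri}.
\end{proof}

For the feedback particle filter we add a condition on the initial law alone. It holds, for example, for Gaussian laws.

\medskip\noindent
\textbf{PI:} $\Var_{\vt_0}(\varphi)\le C\,\vt_0(|\nabla\varphi|^2)$ for all $\varphi\in C_b^\infty$.

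\begin{theorem}\label{exF}
Under \textbf{SM} and \textbf{PI}, equation \eqref{exact} with the gradient gain has a pathwise unique strong solution, and $\Law(X_t\mid W)=\bvt_t$. Condition \textbf{PI} may be replaced by the requirement that the gains along $\bvt$ exist for almost every $(t,\omega)$ and satisfy
\begin{equation}\label{energy}
\int_0^T\mathcal I_t\,dt<\infty\ \text{ almost surely},\qquad\mathcal I_t=1+\bvt_t\Big(|G_{\bvt_t}\alpha_t|^2+\sum_j|K^j_t|^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: \textbf{PI} implies \eqref{energy}.} We do not need a Poincar\'e inequality for $\bvt_t$. Fix $t$, let $p$ be the law of $\xi_t$, and let $P_{s,t}$ be the transition operators of $\xi$. It\^o's formula gives
\[
\Var_p(\varphi)=\Var_{\vt_0}(P_{0,t}\varphi)+E\int_0^t|\sigma_s^\top\nabla P_{s,t}\varphi|^2(\xi_s)\,ds .
\]
Differentiating the flow gives $|\nabla P_{s,t}\varphi|^2\le CP_{s,t}|\nabla\varphi|^2$. So $p$ satisfies a Poincar\'e inequality, uniformly in $t\le T$. By the Riesz theorem there is a \emph{deterministic} linear operator $\cB:L^2(p)\to L^2(p;\R^d)$, of norm at most $C$, with $p(\cB g\cdot\nabla\varphi)=\Cov_p(g,\varphi)$.

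By \eqref{fk}, the density $r=d\vt_t/dp$ is $r(x)=E[A_t\mid\xi_t=x,W]$. For a fixed path $\xi$, the weight $A_t$ is $e^{\int\alpha}$ times the Wick exponential of a Gaussian variable of bounded variance. Let $r=\sum_nr_n$ be the Wiener chaos expansion in $W$. Jensen's inequality gives, for almost every $x$,
\[
E\,r(x)^{-2}\le C,\qquad E\,r_n(x)^2\le C^{n+1}/n! .
\]
Nelson's hypercontractive inequality \cite{ne} states that $(EY^4)^{1/2}\le\sum_n3^nEY_n^2$ for $Y$ with chaos components $Y_n$. The operator $\cB$ commutes with the chaos projections. Hence, for bounded deterministic $f$,
\[
E\,p\Big(\frac{|\cB(fr)|^2}r\Big)\le C\int\big(E|\cB(fr)|^4\big)^{1/2}dp\le C\sum_n3^nE\,p(|\cB(fr_n)|^2)\le C\|f\|^2 .
\]
The function $(f-\bvt_t(f))r$ has $p$-mean zero. So the field $r^{-1}(\cB(fr)-\bvt_t(f)\cB r)$ satisfies \eqref{gain} for $\bvt_t$. Consequently the gradient gain exists almost surely, and by minimality
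\[
E\,\vt_t(|G_{\bvt_t}f|^2)\le C\|f\|^2 .
\]
Since $\vt_t(1)$ is continuous and positive, \eqref{energy} follows.

\emph{Step 2: \eqref{energy} implies non-explosion.} Freeze $\rho=\bvt$ in \eqref{exact}. The gains are progressively measurable, being limits of Galerkin approximations, and they are locally Lipschitz by Lemma \ref{local}. The computation in Proposition \ref{marg} shows that $\bvt$ solves \eqref{fp}. For standard cutoffs, the integrand in \eqref{crit} is at most
\begin{equation}\label{fpfb}
\frac Cn\,\mathcal I_t+\frac Cn\sum_j\int_{n\le|x|\le2n}|K^j|\,|\nabla K^j|\,\rho\,dx .
\end{equation}
Every smooth compactly supported vector field $U$ satisfies
\[
\int|\nabla U|^2=\int(\dv U)^2+\frac12\sum_{i,k}\int(\partial_iU_k-\partial_kU_i)^2 .
\]
Apply this to $U=\chi_{2n}\sqrt\rho\,K^j$. The field $K^j$ is a gradient, and its divergence is given by \eqref{poisson}. For $t$ bounded away from zero, Proposition \ref{reg}(ii) gives $|\nabla\log\rho|\le Cn$ on $B(4n)$, with $C$ depending on the path of $W$. We obtain $\int_{B(2n)}|\nabla K^j|^2\rho\le Cn^2\mathcal I_t$. The second term of \eqref{fpfb} is therefore at most
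\[
C\,\mathcal I_t^{1/2}\sum_j\Big(\int_{|x|\ge n}|K^j|^2\rho\,dx\Big)^{1/2}.
\]
This tends to zero and is dominated by $C\mathcal I_t$. So \eqref{crit} holds, and Lemma \ref{cons} and Theorem \ref{unique} complete the proof.
\end{proof}

Finally, we show that the restriction to $d=1$ for the Newtonian gain in Theorem \ref{exT} is necessary.

\begin{theorem}\label{non}
Let $d\ge2$, and assume \textbf{SM} with $\vt_0(x)\propto e^{-\langle x\rangle}$. Suppose that the vectors $\Cov_{\vt_0}(x,\beta_0^j)$ span $\R^d$, as they do for $m=d$ and $\beta^j=\tanh x_j$. Then \eqref{exact} with the Newtonian gain has no solution, however small $T>0$ is.
\end{theorem}

\begin{proof}
Suppose that $X$ is a solution. Then $\rho=\bvt$ by Proposition \ref{marg}. For small $\eps\in(0,T\wedge1)$, put $\tau=\eps\wedge\inf\{t:|W_t|\ge\eps\}$. The ratio $q^W/\vt_0$ solves an equation of the form considered in Proposition \ref{reg}, with initial value $1$. Duhamel's formula gives $\|\rho_t/\vt_0-1\|_{C_b^1}\le C\eps$ for $t\le\tau$. All estimates below are uniform in $t\le\tau$, with deterministic constants independent of $\eps$. Writing $\hat x=x/|x|$, we have
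\[
\nabla\log\rho_t=-\hat x+O(\eps+|x|^{-1}).
\]

Let $\Lambda^j=\Lambda_{\rho_t}\beta^j_t$ and $p^j=\Cov_{\rho_t}(x,\beta^j_t)$. The function $g=(\beta^j-\rho(\beta^j))\rho$ and its gradient are $O(e^{-|x|})$. The integral of $g$ vanishes, and so do the integral and the first moments of $\nabla g$. Expanding $\kappa(x-z)$ on $|z|\le|x|/2$ gives
\[
\Lambda^j(x)=\frac{p^j-d(\hat x\cdot p^j)\hat x}{\omega_d|x|^d}+O(|x|^{-d-1}),\qquad\nabla\Lambda^j(x)=O(|x|^{-d-1}).
\]
The vectors $p^j$ are within $O(\eps)$ of their initial values, and $d\ne1$. So for small $\eps$ and large $|x|$,
\[
\sum_j(\hat x\cdot\Lambda^j)^2\ge C^{-1}|x|^{-2d}.
\]

Let $h(x)=1/|x|$. Then
\begin{align*}
\rho^2K^j\cdot\nabla(K^j\cdot\nabla h)&=\Lambda^j\cdot\nabla(\Lambda^j\cdot\nabla h)-(\Lambda^j\cdot\nabla\log\rho)(\Lambda^j\cdot\nabla h)\\
&=-|x|^{-2}(\hat x\cdot\Lambda^j)^2+O\big((\eps+|x|^{-1})|x|^{-2d-2}\big).
\end{align*}
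Since $J^j=0$, the remaining terms in the drift of $h(X)$ are $O(1/\rho)$. Fix $\eps$ small enough. There is then $R$ such that, for $|x|\ge R$ and $t\le\tau$, this drift is at most
\[
-C^{-1}\rho^{-2}|x|^{-2d-2}+C\rho^{-1}\le-1 .
\]
Let $\tau'$ be the hitting time of $B(R)$. On $\{|X_0|>R\}$, the process $h(X_t)+t$ stopped at $\tau\wedge\tau'$ is a nonnegative supermartingale. Its terminal value is at least $\tau\wedge R^{-1}$. As $\tau$ is independent of $X_0$, we get
\[
0<E[\tau\wedge R^{-1}]\le1/|X_0|\quad\text{almost surely on }\{|X_0|>R\}.
\]
This is impossible, because $X_0$ is unbounded.
\end{proof}

\section{Rates of convergence and concluding remarks}

The processes \eqref{Xy} are defined for every continuous path $y$, from the same $(X_0,B)$. They extend Clark's robustness from the marginals to the trajectories.

\begin{theorem}\label{robust}
Assume \textbf{SM}. If $y$ is piecewise $C^1$, then $X^y$ solves \eqref{approx} with the triangular gain and $c=\gamma+\beta\cdot\dot y$. For every continuous $y$,
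\[
\lim_{M\to\infty}\ \limsup_{y'\to y}\ P\Big(\sup_{t\le T}|X^{y'}_t-X^y_t|>M\|y'-y\|\Big)=0 .
\]
\end{theorem}

\begin{proof}
The first claim follows as in Step 3 of Theorem \ref{exT}, since now $\partial_t\Phi_t=H_\rho(L^*\rho+c\rho)$.

For the second, fix $R$. By Proposition \ref{reg}(i), the maps $\Phi_t$ and $H_{\rho_t}(L^*_t\rho_t)$ for $y'$ and for $y$ differ by $O(\|y'-y\|)$ in $C^3$ on compact sets, uniformly in $t$. By the inverse function theorem, the inverses $\Phi_t^{-1}$ differ by $O(\|y'-y\|)$ on $B(R)$, and hence so do the coefficients of \eqref{V}. Let $\tau$ be the first time that $V^y$ or $V^{y'}$ leaves $B(R)$. Gronwall's inequality gives
\[
E\sup_{t\le\tau\wedge T}|V^{y'}_t-V^y_t|^2\le C_R\|y'-y\|^2 .
\]
In particular, $\limsup_{y'\to y}P(\tau\le T)\le P(\sup_t|V^y_t|\ge R-1)$. The upper limit in the statement is thus at most $C_RM^{-2}+P(\sup_t|V^y_t|\ge R-1)$. Let $M\to\infty$ and then $R\to\infty$.
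\end{proof}

By L\'evy's modulus of continuity, for almost every path of $W$,
\[
\sup_{t\le T}|X^{W^\delta}_t-X^W_t|=O_P\big(\sqrt{\delta\log(1/\delta)}\big).
\]
For $d=1$, the process $X^{W^\delta}$ is the non-linear diffusion of \cite{cx}.

Let $X^1,X^2,\dots$ be solutions given by Theorem \ref{exT} or Theorem \ref{exF}, with a common $W$ and independent pairs $(X^i_0,B^i)$. Given $W$ they are independent, with marginals $\bvt_t$. So for every bounded Borel $\varphi$,
\[
E\Big[\Big(\frac1n\sum_{i=1}^n\varphi(X^i_t)-\bvt_t(\varphi)\Big)^2\;\Big|\;W\Big]\le\frac{\|\varphi\|^2}n .
\]
The bound does not depend on $t$, and no mesh $\delta$ has to be chosen. To recover $\vt_t$, multiply by the common weight \eqref{mass} with $\rho=\bvt$.

Two questions remain open. First, we have not proved an exact representation under \textbf{EU} alone. If the coefficients are smooth but $\vt_0$ is arbitrary, Gaussian bounds and interior estimates give $\bvt_s\in\cE_+$ for $s>0$. Theorem \ref{exT} then applies from any positive starting time, but it says nothing about the trajectories at time zero. Second, as in \cite{cx}, the coefficients of each particle involve the limiting law. We do not treat the interacting system obtained by replacing that law with a regularised empirical measure.

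\end{document}
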